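\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\detp}{\det\nolimits'}
\newcommand{\detz}{\det\nolimits_\zeta}
\newcommand{\wK}{\widetilde{K}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sG}{\mathscr{G}}

\begin{document}

\title[Discretization Limit of the Gluing Formula]
{An Elementary Proof of the Discretization Limit in the Gluing Formula for Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{58J52; 81T27; 65N25}

\begin{abstract}
We give a short proof of the theorem of Reshetikhin and Vertman that the ratio of combinatorial determinants associated to two gluings of a Riemannian manifold converges to the ratio of zeta-determinants. In place of M\"uller's combinatorial parametrix we use the min-max principle and the Chebyshev series of the logarithm. The argument applies in every dimension and to every flat Hermitian bundle, and it bounds the error by $O(\delta^{2-\varepsilon})$ in terms of the mesh $\delta$. We also derive the combinatorial gluing formula and the limit formula for Dirichlet-to-Neumann operators, including the contribution of zero modes.
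\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{Zeta-determinants and their discretization}
Burghelea, Friedlander and Kappeler \cite{BFK} expressed the change of a zeta-determinant under cutting along a hypersurface in terms of the Dirichlet-to-Neumann operator. Reshetikhin and Vertman \cite{RV} found a simplicial counterpart of this formula and connected the two by a limit theorem. Their proof of the limit theorem, the only one known to us, rests on \cite[Theorems 8.43, 8.44]{Mue}, which belong to the analytic core of M\"uller's proof of the Ray-Singer conjecture. There one builds parametrices for the complex powers of the analytic and combinatorial Laplacians and shows that the traces of the remainders converge in the whole complex plane.

For lattices on flat surfaces, related limits were obtained by Finski \cite{Fin}, who adapts M\"uller's method, and by Izyurov-Khristoforov \cite{IK} and Greenblatt \cite{Gre}, who use heat traces and random walks. Random walks are not available in the setting of \cite{RV}, since the Whitney Laplacian is in general neither a sparse matrix nor a Markov generator.

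The proof given here needs no parametrix and no pointwise estimate of a discrete heat kernel or Green function. It consists of two crude bounds. The min-max principle compares the discrete and analytic heat traces up to $\delta^2$ times a large power of $1/t$. Polynomial approximation of the logarithm shows that the determinant with a mass term $z$ is local up to $\delta^{-n}e^{-c\sqrt z}$. Both losses are harmless when $z$ is a small power of $1/\delta$, and the binomial theorem joins the two bounds.

These tools are classical. The eigenvalue comparison is the Rayleigh-Ritz method, see \cite{Dod, DP} for Whitney forms and \cite{KO} for quadratic bounds of the type we use. Chebyshev approximation was applied to inverses of sparse matrices by Demko-Moss-Smith \cite{DMS} and to their log-determinants by Han-Malioutov-Shin \cite{HMS}. Comparing traces of polynomials on locally isomorphic complexes is familiar from L\"uck \cite{Lue}. Heat trace integrals for discrete determinants appear in Chinta-Jorgenson-Karlsson \cite{CJK}, and our binomial identity is a Pauli-Villars subtraction \cite{PV}. Our contribution is the way they are combined.

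\subsection{The combinatorial gluing formula}\label{int-2}
Let $K$ be a finite simplicial complex with boundary $L=L_1\sqcup L_2\sqcup L_3$, and let $K_f$ arise from $K$ by an isometric identification $f:L_1\to L_2$. Cochains take values in a flat Hermitian bundle $E$ over $K_f$, or in its pullback to $K$. They carry a local scalar product as in \cite[\S 3.2]{RV}. All we use of locality is that a $0$-cochain $\phi$ vanishing on $L$ has the same energy $\|d\phi\|^2$ on $K$ and on $K_f$. Components of $K$ that miss $L$ cancel from all ratios below, so we discard them.

Denote by $\langle\cdot,\cdot\rangle_0$ the sum of the fibre products over the vertices. On $0$-cochains vanishing at the boundary, define Hermitian operators by
\begin{equation}\label{matrices}
\langle Q\phi,\phi\rangle_0=\|\phi\|^2,\qquad
\langle \Delta^{loc}\phi,\phi\rangle_0=\|d\phi\|^2 .
\end{equation}
The combinatorial Dirichlet Laplacian is $\Delta=Q^{-1}\Delta^{loc}$. Subscripts indicate the complex, and $Q_{L_2}$ is the diagonal block of $Q_{K_f}$ belonging to $L_2$. The Dirichlet-to-Neumann operators of \cite{RV} are given by
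\[
\langle \sR^{loc}_c(K_f,L_2)\eta,\eta\rangle_0
=\min\bigl\{\|d\phi\|^2_{K_f} : \phi|_{L_2}=\eta,\ \phi|_{L_3}=0\bigr\},
\qquad \sR_c=Q_{L_2}^{-1}\sR_c^{loc}.
\]
For a basis $\{\phi_i\}$ of $\ker\Delta_{K_f}$ with restrictions $\eta_i=\phi_i|_{L_2}$, put
\[
\sG^{loc}_{K_f}=\frac{\det\langle\phi_i,\phi_j\rangle_0}{\det\langle\eta_i,\eta_j\rangle_0},
\qquad
\sG_{K_f}=\frac{\det\langle Q_{K_f}\phi_i,\phi_j\rangle_0}{\det\langle Q_{L_2}\eta_i,\eta_j\rangle_0}.
\]
Both numbers are $1$ if the kernel is trivial, for instance if $K_f$ is connected and $L_3\neq\varnothing$. We write $\detp$ for the product of the non-zero eigenvalues.

\begin{thm}\label{main1}
For every local scalar product,
\[
\frac{\detp\Delta^{loc}_{K_f}}{\detp\Delta^{loc}_{K}}
=\sG^{loc}_{K_f}\cdot\detp\sR^{loc}_c(K_f,L_2).
\]
\end{thm}

Without zero modes this is \cite[Theorem 1.1]{RV}. With zero modes the Gram factor, which is absent there, is needed, see \S\ref{examples}.

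\subsection{The discretization limit}\label{int-3}
Let $M$ be a compact Riemannian $n$-manifold with $\partial M=N_1\sqcup N_2\sqcup N_3$, where $N_3$ may be empty and the metric is a product near $N_1$ and $N_2$. An isometry $f:N_1\to N_2$ yields the glued manifold $M_f$. Let $\wM$ be the double of $M$ along $N_1\sqcup N_2$. A flat Hermitian bundle $E$ over $M_f$ induces such bundles over $M$ and $\wM$. All Laplacians act on sections of these bundles, with Dirichlet boundary conditions. No orientation is needed.

Let $K$ run through the iterated standard subdivisions \cite{Whi} of a smooth triangulation of $M$. Write $\delta$ for the mesh and $L_i$ for the subcomplex triangulating $N_i$. The induced triangulations $K_f$ of $M_f$ and $\wK$ of $\wM$ carry the Whitney scalar products, recalled in \S\ref{whitney}.

As in the gluing axiom of \cite[\S 6.1.2]{RV}, the complexes $L_1$ and $L_2$ are identified \emph{together with their collars}. That is, for some fixed $w>0$ the extension of $f$ to the product collars of width $w$ identifies the triangulations, barycentric coordinates included. It suffices that this holds for the initial triangulation and for the vertex order used in subdividing. The convention is not repeated in the statement of \cite[Theorem 1.2]{RV}, but the proof there relies on it when the local terms of $K_f$ and $\wK$ are equated. We show in \S\ref{examples} that the theorem fails if it is dropped.

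Our main result is a new proof of that theorem, in the following sharper form.

\begin{thm}\label{main2}
For every $\varepsilon>0$, as $\delta\to0$,
\[
\frac{(\detp\Delta_{K_f})^2}{\detp\Delta_{\wK}}
=\frac{(\detz\Delta_{M_f})^2}{\detz\Delta_{\wM}}+O(\delta^{2-\varepsilon}).
\]
\end{thm}

Here the kernels are arbitrary. Define $\sR_c(\wK,L_1\sqcup L_2)$ and $\sG_{\wK}$ as in \S\ref{int-2}, with $L_1\sqcup L_2\subset\wK$ in the role of $L_2\subset K_f$. With the notation of \eqref{BFK-formula} below, we recover \cite[Corollary 1.3]{RV}, again with the zero modes accounted for.

\begin{cor}\label{main3}
We have
\[
\lim_{\delta\to0}
\frac{\bigl(\sG_{K_f}\detp\sR_c(K_f,L_2)\bigr)^2}{\sG_{\wK}\detp\sR_c(\wK,L_1\sqcup L_2)}
=\frac{(\detz\Delta_{M_f})^2}{\detz\Delta_{\wM}}.
\]
If $\Delta_{M_f}$ and $\Delta_{\wM}$ are invertible, then $\sG_{K_f}=\sG_{\wK}=1$ and the limit equals
\[
\frac{\mathscr{C}^2_{M_f,N_2}}{\mathscr{C}_{\wM,N_1\sqcup N_2}}\cdot
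\frac{(\detz\sR_a(M_f,N_2))^2}{\detz\sR_a(\wM,N_1\sqcup N_2)}.
\]
\end{cor}

We collect the analytic background in \S\ref{analytic} and compare heat traces in \S\ref{comb}. Theorem \ref{main1} is proved in \S\ref{gluing}, which is not needed for Theorem \ref{main2}. The proofs of Theorem \ref{main2} and Corollary \ref{main3} occupy \S\ref{limit}. Throughout, $\delta$ is small, and $c,C$ denote positive constants independent of $\delta$ and of the parameters $t,z,j$ introduced below.

\tableofcontents

\section{Analytic Laplacians and their $\zeta$-regularized determinants}\label{analytic}

Let $X$ be a compact Riemannian $n$-manifold, not necessarily connected, with a flat Hermitian bundle $E$ and covariant derivative $d$. Let $\Delta_X=d^*d$ be the Dirichlet Laplacian. Its kernel $\mathscr{H}$ consists of the parallel sections vanishing on $\partial X$. Denote its positive eigenvalues by $\lambda_1\le\lambda_2\le\cdots$. We use three textbook facts, see \cite{Gil, Tay}.

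\begin{itemize}
\item \emph{Weyl's law.} The series $\zeta(s,\Delta_X)=\sum_j\lambda_j^{-s}$ converges for $\operatorname{Re}s>n/2$.

\item \emph{Elliptic regularity and Sobolev embedding.} Fix an integer $\ell$ with $2\ell>n/2+2$. Every finite sum $u\perp\mathscr{H}$ of eigensections satisfies
\begin{equation}\label{sobolev}
\|u\|_{C^2}\le C\|\Delta_X^{\ell}u\|_{L^2}.
\end{equation}

\item \emph{The heat trace expansion.} As $t\to0$, one has $\Tr e^{-t\Delta_X}\sim\sum_{k\ge0}a_kt^{(k-n)/2}$. Each $a_k$ is a sum of integrals over $X$ and $\partial X$ of local invariants of the metric and the connection.
\end{itemize}

For $\operatorname{Re}s>n/2$ we have
\begin{equation}\label{mellin}
\zeta(s,\Delta_X)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}
\bigl(\Tr e^{-t\Delta_X}-\dim\ker\Delta_X\bigr)\,dt,
\end{equation}
and $\log\detz\Delta_X=-\zeta'(0,\Delta_X)$ is defined by analytic continuation. For a combinatorial Laplacian the same formulae give $\log\detp$.

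The next result is used only for the second assertion of Corollary \ref{main3}. Suppose $\Delta_X$ is invertible and $N$ is a closed hypersurface in the interior of $X$. Let $X_N$ be $X$ cut open along $N$. Let $\sR_a(X,N)$ send a section over $N$ to the sum of the two outward normal derivatives of its harmonic extension to $X_N$ vanishing on $\partial X$. Then by \cite{BFK}, see also \cite{Lee},
\begin{equation}\label{BFK-formula}
\detz\Delta_X=\mathscr{C}_{X,N}\,\detz\Delta_{X_N}\,\detz\sR_a(X,N),
\end{equation}
where the constant $\mathscr{C}_{X,N}$ is determined by the geometry near $N$.

\section{Combinatorial Laplacians and approximation of heat traces}\label{comb}

In this section $K$ denotes an iterated standard subdivision, of mesh $\delta$, of a fixed smooth triangulation of $X$.

\subsection{The Whitney scalar product}\label{whitney}
The Whitney map identifies the $0$-cochains vanishing at the boundary with a space $V\subset H^1_0(X,E)$. It consists of the continuous sections that vanish on $\partial X$ and are affine on each simplex, with respect to barycentric coordinates and a parallel frame. The Whitney scalar product is the pullback of the $L^2$ product. Since the Whitney map commutes with $d$, the norms in \eqref{matrices} are the $L^2$ norms of $u\in V$ and of $du$. Thus $\Delta_K$ is the operator of the form $\|du\|^2$ on $V\subset L^2(X,E)$.

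After $k$ standard subdivisions, each $n$-simplex is congruent to $2^{-k}$ times one of finitely many fixed simplices, in affine coordinates on the initial simplex containing it \cite[Appendix II, \S4]{Whi}. Hence $\delta\asymp2^{-k}$, there are $O(\delta^{-n})$ simplices, and boundedly many of them meet at a vertex. Rescaling an $n$-simplex $\sigma$ with vertices $x_0,\dots,x_n$ gives, for $u\in V$,
\[
\int_\sigma|u|^2\asymp\delta^n\sum_i|u(x_i)|^2,\qquad
\int_\sigma|du|^2\le C\delta^{n-2}\sum_i|u(x_i)|^2 .
\]
Summing over $\sigma$ we obtain
\begin{equation}\label{scaling}
\dim V\le C\delta^{-n},\qquad c\,\delta^n\le Q_K\le C\delta^n,\qquad
0\le\Delta_K^{loc}\le C\delta^{n-2}.
\end{equation}
If $u$ is smooth and vanishes on $\partial X$, let $Iu\in V$ agree with $u$ at the vertices. Taylor's formula on each simplex yields
\begin{equation}\label{interpolation}
\|du-dIu\|\le C\delta\,\|u\|_{C^2}.
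\end{equation}

\subsection{Comparison of heat traces}

\begin{prop}\label{heat}
We have $\ker\Delta_K=\ker\Delta_X$. There is an integer $p\geq 1$, depending only on $n$, such that for all $t>0$
\[
0\le\Tr e^{-t\Delta_X}-\Tr e^{-t\Delta_K}\le C\delta^2t^{-p}.
\]
\end{prop}

\begin{proof}
Parallel sections are affine on simplices, so $\mathscr{H}\subset V$ and $\ker\Delta_K=\mathscr{H}$. Let $\mu_1\le\mu_2\le\cdots$ be the positive eigenvalues of $\Delta_K$, with $\mu_j=\infty$ once they are exhausted. The min-max principle on $\mathscr{H}^\perp$ gives $\lambda_j\le\mu_j$.

Let $u$ lie in the span of the eigensections for $\lambda_1,\dots,\lambda_j$. Let $v$ be the unique element of $V\cap\mathscr{H}^\perp$ such that $dv$ is the orthogonal projection of $du$ onto $dV$. By \eqref{interpolation} and \eqref{sobolev},
\[
\|du-dv\|^2\le\|du-dIu\|^2\le\epsilon_j\|du\|^2,\qquad
\epsilon_j:=C\delta^2\lambda_j^{2\ell-1}.
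\]
Consequently
\[
\|dv\|^2\ge(1-\epsilon_j)\|du\|^2,\qquad
\|dv\|^2=\langle du,dv\rangle=\langle\Delta_Xu,v\rangle\le\sqrt{\lambda_j}\,\|du\|\,\|v\|.
\]
If $\epsilon_j\le1/2$, the first inequality shows that the linear map $u\mapsto v$ is injective, and the two together give $\|dv\|^2\le\lambda_j(1-\epsilon_j)^{-1}\|v\|^2$. By min-max $\mu_j\le(1+2\epsilon_j)\lambda_j$, and therefore
\[
0\le e^{-t\lambda_j}-e^{-t\mu_j}\le2\epsilon_j(1+t\lambda_j)e^{-t\lambda_j}.
\]
If $\epsilon_j>1/2$, this bound holds trivially. Since $(1+x)e^{-x}\le Cx^{-p}$ for $x>0$, its right side is at most $C\delta^2t^{-p}\lambda_j^{2\ell-1-p}$. For $p>2\ell-1+n/2$ we may sum over $j$ by Weyl's law.
\end{proof}

\section{The gluing formula as a Schur complement}\label{gluing}

In the invertible case the gluing formula is Schur's determinant identity, which underlies the Gaussian integration in \cite{RV}; compare \cite{CKMW} for graphs. We record a version that allows for a kernel.

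\begin{lemma}\label{schur}
Let $S=\left(\begin{smallmatrix}A&B\\B^*&A'\end{smallmatrix}\right)\ge0$ be a Hermitian matrix with $A>0$. Put $R=A'-B^*A^{-1}B$ and $P\eta=(-A^{-1}B\eta,\eta)$. Then $\langle R\eta,\eta\rangle_0$ is the minimum of the form of $S$ over all vectors with second component $\eta$, and $\ker S=P\ker R$. If $\{\eta_i\}$ is an orthonormal basis of $\ker R$, then for every matrix $W>0$
\begin{equation}\label{schur-formula}
\det W\,\detp(W^{-1}S)=\det A\;\detp R\;\det\langle WP\eta_i,P\eta_j\rangle_0 .
\end{equation}
\end{lemma}

\begin{proof}
The map $T(\phi,\eta)=(\phi,0)+P\eta$ has determinant one and satisfies $T^*ST=A\oplus R$. This proves the first two claims and shows that
\[
\det(S+tW)=\det\bigl((A\oplus R)+t\,T^*WT\bigr).
\]
The two sides of \eqref{schur-formula} are the coefficients of the lowest power $t^{\dim\ker R}$ in this identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
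Write $S=\Delta^{loc}_{K_f}$ in block form with respect to the vertices of $K\backslash L$ and of $L_2$. By locality $A=\Delta_K^{loc}$. A cochain of zero energy is parallel, so it vanishes identically if it vanishes on $L$. Hence $A>0$. The minimum property identifies $R$ with $\sR_c^{loc}(K_f,L_2)$, and the theorem is \eqref{schur-formula} with $W=1$.
\end{proof}

We may also take $W=Q_{K_f}$ in \eqref{schur-formula}. The same formula for the matrix $R$, with empty first block, reads $\det Q_{L_2}\detp\sR_c=\detp R\,\det\langle Q_{L_2}\eta_i,\eta_j\rangle_0$. Together they give
\begin{equation}\label{gluing-Q}
\det Q_{K_f}\,\detp\Delta_{K_f}
=\det\Delta_K^{loc}\,\det Q_{L_2}\cdot\sG_{K_f}\detp\sR_c(K_f,L_2).
\end{equation}

\section{From combinatorial determinants to zeta-determinants}\label{limit}

We return to the setting of \S\ref{int-3} and put
\[
X_+=M_f\sqcup M_f,\quad K_+=K_f\sqcup K_f,\qquad X_-=\wM,\quad K_-=\wK .
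\]
The operators of $K_\pm$ are denoted by $Q_\pm$, $\Delta^{loc}_\pm$ and $\Delta_\pm$. The two ratios in Theorem \ref{main2} are
\[
D_\delta=\frac{\detp\Delta_+}{\detp\Delta_-},\qquad
D=\frac{\detz\Delta_{X_+}}{\detz\Delta_{X_-}},
\]
and the corresponding relative heat traces are
\[
\Theta_\delta(t)=\Tr e^{-t\Delta_+}-\Tr e^{-t\Delta_-},\qquad
\Theta(t)=\Tr e^{-t\Delta_{X_+}}-\Tr e^{-t\Delta_{X_-}}.
\]

\subsection{Locality}
Each of $X_\pm$ consists of two copies of $M$ glued along two seams. The $w$-neighborhoods of all four seams are isomorphic, with their metrics, bundles and triangulations, to the double of the collar of $N_2$. Define a bijection $X_+\to X_-$ by these isomorphisms at distance less than $w/2$ from the seams, and by the identity of $M\sqcup M$ elsewhere. It preserves volume, boundary and vertices, and corresponding points have isomorphic open balls of radius $w/2$.

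This has two consequences. First, $X_+$ and $X_-$ have the same heat coefficients. As $\Theta$ is bounded for $t\ge1$, we obtain for every $q\geq 1$
\begin{equation}\label{smooth-local}
|\Theta(t)|\le C_q\,t^q,\qquad t>0 .
\end{equation}
Second, let $B_\pm$ be either $Q_\pm$ or $\Delta^{loc}_\pm+zQ_\pm$. These matrices couple only equal or adjacent vertices. The diagonal block of $B_\pm^k$ at a vertex is therefore determined by the simplices within distance $(k+1)\delta$ of it. Summing over corresponding vertices gives
\begin{equation}\label{moments}
\Tr B_+^k=\Tr B_-^k,\qquad 0\le k\le r:=\lfloor w/(4\delta)\rfloor .
\end{equation}
For $k=0$ this says that $B_+$ and $B_-$ have the same size.

\subsection{Determinants at large mass}

\begin{prop}\label{mass}
For $1\le z\le\delta^{-2}$,
\[
\left|\log\frac{\det(\Delta_++z)}{\det(\Delta_-+z)}\right|
+\left|\log\frac{\det Q_+}{\det Q_-}\right|\le C\delta^{-n}e^{-c\sqrt z}.
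\]
\end{prop}

\begin{proof}
Since $\det(\Delta_\pm+z)=\det(\Delta_\pm^{loc}+zQ_\pm)/\det Q_\pm$, it suffices to bound $\Tr\log B_+-\Tr\log B_-$ for both choices of $B_\pm$. In either case \eqref{scaling} places the spectra of $B_\pm$ in a common interval $[a,b]$ with $0<a<b$ and $a/b\ge cz\delta^2$. Put
\[
\rho=\frac{\sqrt b-\sqrt a}{\sqrt b+\sqrt a},\qquad
\kappa=\frac{(\sqrt a+\sqrt b)^2}{4},\qquad
y=r(1-\rho)\ge r\sqrt{a/b}\ge c\sqrt z .
\]
Parametrize $[a,b]$ by $x=\kappa|1-\rho e^{i\theta}|^2$ with $0\le\theta\le\pi$. Then
\[
\log x=\log\kappa-2\sum_{k\ge1}\frac{\rho^k}{k}\cos k\theta .
\]
As $\cos\theta$ is an affine function of $x$, the constant and the terms with $k\le r$ form a polynomial in $x$ of degree at most $r$. By \eqref{moments} this polynomial has the same trace on $B_+$ and on $B_-$. The remaining terms add up to at most
\[
\frac{2\rho^r}{r(1-\rho)}\le\frac{2e^{-y}}{y}\le Ce^{-c\sqrt z}
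\]
in absolute value, and there are $O(\delta^{-n})$ eigenvalues.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
The kernels of $\Delta_\pm$ and $\Delta_{X_\pm}$ agree, so by \eqref{mellin}
\[
\zeta(s,\Delta_{X_+})-\zeta(s,\Delta_{X_-})-\zeta(s,\Delta_+)+\zeta(s,\Delta_-)
=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}(\Theta-\Theta_\delta)\,dt .
\]
For fixed $\delta$ the function $\Theta-\Theta_\delta$ decays exponentially at infinity. It is $O(t)$ at zero, by \eqref{smooth-local} and because $\Theta_\delta(0)=0$. The integral is thus holomorphic for $\operatorname{Re}s>-1$, and differentiation at $s=0$ gives
\[
\log\frac{D_\delta}{D}=\int_0^\infty(\Theta-\Theta_\delta)\,\frac{dt}{t}.
\]
Let $p$ be as in Proposition \ref{heat}, let $m=p+1$, and let $1\le z\le\delta^{-2}/m$. We insert into the integral the identity
\[
1=(1-e^{-tz})^m-\sum_{k=1}^m(-1)^k\binom mk e^{-kzt}.
\]
By Proposition \ref{heat}, applied to $X_+$ and $X_-$, the first term contributes at most
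\[
C\delta^2\int_0^\infty t^{-p}(1-e^{-tz})^{p+1}\,\frac{dt}{t}\le C\delta^2z^p
\]
in absolute value. For each of the other terms, \eqref{smooth-local} and Frullani's formula $\int_0^\infty(e^{-\alpha t}-e^{-\beta t})\,dt/t=\log(\beta/\alpha)$ give
\[
\int_0^\infty\Theta(t)\,e^{-kzt}\,\frac{dt}{t}=O(z^{-q}),\qquad
\int_0^\infty\Theta_\delta(t)\,e^{-kzt}\,\frac{dt}{t}
=\log\frac{\det(\Delta_-+kz)}{\det(\Delta_++kz)}.
\]
The last expression is bounded by Proposition \ref{mass}. Altogether
\[
\left|\log\frac{D_\delta}{D}\right|\le C\delta^2z^p+C_q\,z^{-q}+C\delta^{-n}e^{-c\sqrt z}.
\]
We may assume $\varepsilon<1$. Take $z=\delta^{-\varepsilon/p}$ and $q\ge2p/\varepsilon$. Then all three terms are $O(\delta^{2-\varepsilon})$. \qed

\subsection{Proof of Corollary \ref{main3}}
Formula \eqref{gluing-Q} has an analog for $\wK$ cut along $L_1\sqcup L_2$, with the same proof. In it the factor $\det\Delta_K^{loc}\det Q_{L_2}$ appears squared, because the cut leaves two copies of $K$ and both seams have the same neighborhood as $L_2\subset K_f$. Dividing the square of \eqref{gluing-Q} by this analog, we find
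\[
\frac{\bigl(\sG_{K_f}\detp\sR_c(K_f,L_2)\bigr)^2}{\sG_{\wK}\detp\sR_c(\wK,L_1\sqcup L_2)}
=\frac{\det Q_+}{\det Q_-}\,D_\delta .
\]
The right side tends to $D$, by Theorem \ref{main2} and by Proposition \ref{mass} with $z=\delta^{-2}$. If the analytic Laplacians are invertible, so are the combinatorial ones, and the Gram factors equal $1$. The second assertion then follows from \eqref{BFK-formula} for $M_f$ and $\wM$, since $(\detz\Delta_M)^2$ cancels. \qed

\subsection{The role of collars and zero modes}\label{examples}
Take $M=[0,a+b]$ with the trivial line bundle and $N_3=\varnothing$. Divide each of $[0,a]$ and $[a,a+b]$ into $k$ equal edges, where $k=2,4,8,\dots$. These triangulations are successive standard subdivisions, and their collars match only if $a=b$.

On a circle of length $l$ one has $\detz\Delta=l^2$. If the circle is divided into edges of lengths $h_i$, apply \eqref{schur-formula} with $W=Q$ and a single vertex as the second block. Then $R=0$, and $\det A=l/\prod h_i$ by the matrix-tree theorem. Hence $\det Q\,\detp\Delta=l^2/\prod h_i$, and so
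\[
\frac{D_\delta}{D}=\frac{\det Q_{\wK}}{(\det Q_{K_f})^2}.
\]
Consider a circle made of $k$ edges of length $h$ followed by $k$ edges of length $h'$. Eliminating the interior vertices of both arcs from $Q$ leaves $h+h'$ times a $2\times2$ matrix that depends only on $k$. Thus $\det Q=c_k(hh')^{k-1}(h+h')^2$ with $c_k$ independent of $h,h'$. Both $K_f$ and $\wK$ are of this form, and we obtain
\[
\frac{D_\delta}{D}=\frac{c_{2k}}{c_k^2}\cdot\frac{ab}{(a+b)^2}.
\]
Theorem \ref{main2} for $a=b$ shows that $c_{2k}/c_k^2\to4$. For $a\ne b$ the quotient $D_\delta/D$ therefore tends to $4ab/(a+b)^2<1$. So the identification of collars cannot be omitted.

Now let $a=b$ and $l=2a$. The kernels consist of the constants, which gives $\sG^{loc}_{K_f}=2k$ and $\sG_{K_f}=\sG_{\wK}=3l/(2\delta)$. So the Gram factors cannot be omitted from Theorem \ref{main1} or from Corollary \ref{main3} when zero modes are present.

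\section{Conclusion}

Standard subdivisions entered the proof only through \eqref{scaling} and \eqref{interpolation}. Theorem \ref{main2} thus holds for every family of triangulations with these two properties and matching collars. Likewise, the particular form of $X_\pm$ served only to establish \eqref{smooth-local} and \eqref{moments}. Both also hold for two flat Hermitian bundles of equal rank over one triangulated manifold, so the ratio of their combinatorial determinants converges at the same rate.

The method says nothing about the size of the local terms, since they cancel before they have to be computed. The asymptotic expansion of a single combinatorial determinant on a curved manifold, proposed in \cite[\S 8]{RV}, would require an analysis of these terms and is not addressed here.

\end{document}
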